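\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={165mm,240mm},centering]{geometry}
\usepackage{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\ov}{\overline}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fuk}{\mathrm{Fuk}}
\newcommand{\sgn}{\mathrm{sgn}}
\def\ldb{\mathopen{\{\!\!\{}}
\def\rdb{\mathclose{\}\!\!\}}}

\begin{document}

\title{The Double Poisson Bracket on Fukaya Categories\\ via a Moment Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Her, Sun and Yang equipped the dual of the bar construction of an exact Fukaya category
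with a differential graded double Poisson bracket. We give a short proof of their theorem.
The bracket is defined as the unique solution of a moment map equation, and its axioms are
obtained by evaluation on a single element. The argument does not need the disk counts to be
cyclically symmetric.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we give a short proof that the Fukaya category of an exact symplectic manifold
carries a noncommutative Poisson structure. We begin with some history.

Kontsevich (\cite{Ko}) found a Lie bracket on the cyclic words in a symplectic vector space.
Van den Bergh (\cite{VdB}) traced it to a finer operation $R\otimes R\to R\otimes R$ on an
associative algebra $R$, which he called a double Poisson bracket. Such brackets were later
constructed on the cobar construction of a cyclic coalgebra (\cite[Theorem 15]{BCER}) and of a
cyclic A$_\infty$ coalgebra (\cite[Lemma 4.4]{CEEY}). For Fukaya categories the result is due to
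Chen, Her, Sun and Yang (\cite[Theorems A and 17]{CHSY}). We prove it in the following form.

\begin{theoremA}[Theorem \ref{thm:main}]
Let $M$ be an exact symplectic manifold of dimension $2d$ with $c_1(M)=0$, which may have a
boundary of contact type. Then the dual $R$ of the bar construction of $\Fuk(M)$ is a differential
graded (DG) double Poisson algebra of degree $2-d$. More precisely:
\begin{enumerate}
\item[\rm(i)] for the cyclically symmetric disk counts considered in \cite{CHSY}, the bracket is
given by the explicit formula \eqref{formula} of that paper;
\item[\rm(ii)] for arbitrary Floer and perturbation data, there is such a bracket whose constant
term on Floer cohomology is, up to signs, inverse to the Poincar\'e pairing.
\end{enumerate}
\end{theoremA}

The proof in \cite{CHSY} starts from the explicit formula and checks each axiom on arbitrary
words. The shortest route that we know from the literature defines the bracket on generators,
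writes the differential as the Hamiltonian vector field of a cyclic potential, and applies the
calculus of triple brackets (\cite[\S\S2.3--2.4]{VdB}, \cite{VdB2}). It requires a strictly
cyclic model, which in general is supplied by the noncommutative Darboux theorem
(\cite[\S10]{KS}, \cite[\S1.1]{Ga}).

Our proof needs no potential, no differential forms and no Darboux theorem. It uses one cycle
$\rho\in R$ which is a sum of commutators with non-degenerate quadratic part. An elementary count
(Lemma \ref{lem:key}) shows that a derivation $R\to R\otimes R$ is determined by its value on
$\rho$, and says which values occur. In the case of one object we may therefore \emph{define} the
bracket by
$$\ldb a,\rho\rdb=a\otimes1-1\otimes a .$$
Compatibility with the differential then takes one line, and skew-symmetry and the double Jacobi
identity both follow from one further evaluation on $\rho$.

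Several ingredients are known. The equation above is the moment map equation of
\cite[\S2.6]{VdB}; see also \cite{CBEG}. That a non-degenerate structure can be recovered from
such an element was shown by Massuyeau and Turaev for Fox pairings (\cite[\S6]{MT}), and by Naef
for Poisson brackets in a given gauge class (\cite[Theorem 2.31]{Na}). The passage from cyclic
classes to sums of commutators underlies \cite[\S10]{KS} and \cite{VdB2}, and the operator $J$
below is Van den Bergh's way of writing the Jacobi identity (\cite[\S\S2.3 and 3]{VdB}). What we
have not found in these works is the deduction of all the axioms from the moment map equation.

We do not reprove any Floer theory. Part (i) rests on the two properties of the disk counts that
are quoted in \cite{CHSY}. Since these are not available for arbitrary data, we add part (ii),
where a trace constructed by Ganatra (\cite{Ga}) replaces them.

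The paper has two further sections. Section \ref{sec:alg} constructs the bracket from $\rho$ and
is self-contained. Section \ref{sec:fuk} finds $\rho$ for Fukaya categories and proves Theorem A.

\begin{convention}
The ground field $k$ has characteristic zero. Commutators, permutations of tensor factors and
tensor products of operators carry Koszul signs. Functionals are evaluated without signs:
$(f\otimes g)(u,v)=f(u)g(v)$.
\end{convention}

\section{Moment elements and the double Poisson bracket}\label{sec:alg}

In this section we first describe the dual of a bar construction as an algebra of paths, and then
attach a double Poisson bracket to a suitable element of it.

\subsection{The dual of the bar construction}

Let $\mathcal A$ be an A$_\infty$ category with finite dimensional morphism spaces, and lower the
degrees of all morphisms by one. The bar construction $B(\mathcal A)$ is spanned by the composable
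words $(a_r,\dots,a_1)$, including one empty word for each object. With the signs of
\cite{Se}, its differential is
$$\ov m(a_r,\dots,a_1)=\sum_{i,j}(-1)^{|a_1|+\dots+|a_i|}
\big(a_r,\dots,\ov m_j(a_{i+j},\dots,a_{i+1}),a_i,\dots,a_1\big).$$
Let $R$ be the graded dual of $B(\mathcal A)$, where a functional supported in degree $i$ has
degree $i$. It is a DG algebra with differential $\partial f=(-1)^{|f|}f\circ\ov m$.

Choose homogeneous bases of the morphism spaces, and call their elements \emph{arrows}. In the
dual basis, a homogeneous element of $R$ is a possibly infinite linear combination of paths, and
the product is concatenation. The empty paths are idempotents $e_L$ with sum $1$, and an arrow
$x$ from $L$ to $L'$ satisfies $x=e_{L'}xe_L$.

Tensor powers of $R$ are completed in the same way, and carry the outer bimodule structure. A
linear map is \emph{continuous} if each coefficient of the output depends on finitely many
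coefficients of the input. By a \emph{derivation} $D:R\to R^{\otimes r}$ we mean a continuous
homogeneous map with
$$D(e_L)=0,\qquad D(ab)=D(a)b+(-1)^{|D||a|}aD(b).$$
Its values $D(x)\in e_{L'}R^{\otimes r}e_L$ on the arrows determine it and may be prescribed
freely. The resulting sums converge because only finitely many arrows join two given objects.

We shall use the maps
\begin{align*}
\pi(w)&=\textstyle\sum_L e_Lwe_L,&
(y\otimes z)^\circ&=(-1)^{|y||z|}z\otimes y,\\
\nu(y\otimes z)&=(-1)^{|y||z|}zy,&
\sigma(y\otimes v\otimes z)&=(-1)^{|z|(|y|+|v|)}z\otimes y\otimes v .
\end{align*}
Note that $\pi$ commutes with derivations, and that $\nu$ kills every commutator $[a,w]$ with
$a\in R$ and $w\in R\otimes R$. If $\mathcal A$ has one object, $\pi$ is the identity.

\begin{definition}[Double Poisson bracket; \cite{VdB}]
A \emph{DG double Poisson bracket of degree $n$} on $R$ is a continuous map
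$\ldb-,-\rdb:R\otimes R\to R\otimes R$ of degree $n$ such that each $D_a=\ldb a,-\rdb$ is a
derivation and
\begin{gather}
\partial D_a-(-1)^{\alpha}D_a\partial=D_{\partial a},\label{dg}\\
D_ab=-(-1)^{\alpha\beta}(D_ba)^\circ,\label{skew}\\
(D_a\otimes1)D_bc+(-1)^{\alpha(\beta+\gamma)}\sigma(D_b\otimes1)D_ca
+(-1)^{\gamma(\alpha+\beta)}\sigma^2(D_c\otimes1)D_ab=0,\label{jacobi}
\end{gather}
where $\alpha=|a|+n$, $\beta=|b|+n$ and $\gamma=|c|+n$.
\end{definition}

\subsection{The bracket of a moment element}

\begin{definition}[Moment element]
A \emph{moment element} is a homogeneous element $\rho=\pi(\rho)$ of $R$ which lies in the closed
span $\ov{[R,R]}$ of the commutators, has no terms of length less than two, and whose quadratic
part $\rho_2=\sum c_{xx'}\,xx'$ is a perfect pairing between $\Hom(L',L)$ and $\Hom(L,L')$ for
all $L,L'$.
\end{definition}

\begin{lemma}\label{lem:key}
If $\rho$ is a moment element, then $D\mapsto D(\rho)$ is a bijection, with continuous inverse,
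from the derivations $R\to R\otimes R$ onto the homogeneous elements of
$$K=\{w\in R\otimes R:\ \pi(w)=w,\ \nu(w)=0\}.$$
\end{lemma}

\begin{proof}
A derivation takes commutators to commutators, so $D(\rho)\in K$. The same holds for each
component of $\rho$ of fixed length.

The tensors of paths $y\otimes z$ fixed by $\pi$ are those for which $zy$ is a path. A path $P$ of
length $N$ has $N+1$ cuts $P=zy$, and $\nu$ sends each corresponding tensor to $\pm P$. It also
has $N$ factorizations $P=zxy$ with $x$ an arrow. The commutators
$[x,y\otimes z]=xy\otimes z\pm y\otimes zx$ join consecutive cuts, so they form a basis of the
kernel of $\nu$ on the span of the cuts of $P$. Thus each element of $K$ is, uniquely and
continuously, a sum
$$\sum_x\,[x,w_x],\qquad w_x\in e_L(R\otimes R)e_{L'}\ \text{ for }\ x=e_{L'}xe_L .$$

Since $\rho_2$ is a sum of commutators, $c_{xx'}=-(-1)^{|x||x'|}c_{x'x}$. Hence
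\begin{equation}\label{leading}
\Phi(D):=D(\rho_2)=\sum_x\Big[x,\ (-1)^{|D||x|}\sum_{x'}c_{xx'}D(x')\Big].
\end{equation}
The matrix $(c_{xx'})$ consists of finite invertible blocks, so $\Phi$ is a bijection with
continuous inverse. Finally, $\Phi$ raises the length of the values $D(x)$ by exactly one, while
$\Psi(D):=D(\rho-\rho_2)$ raises it by at least two. The series
$\sum_{j\ge0}(-\Phi^{-1}\Psi)^j\Phi^{-1}$ is therefore finite in each length, and it inverts
$\Phi+\Psi$.
\end{proof}

\begin{proposition}\label{prop:main}
Let $\rho$ be a moment element of degree $-n$ with $\partial\rho=0$. For each homogeneous
$a\in R$ there is a unique derivation $D_a:R\to R\otimes R$ with
\begin{equation}\label{moment}
D_a(\rho)=\pi(a\otimes1-1\otimes a),
\end{equation}
and $\ldb a,b\rdb=D_ab$ is a DG double Poisson bracket of degree $n$.
\end{proposition}

\begin{proof}
We have $\nu\pi(a\otimes1)=a=\nu\pi(1\otimes a)$. By Lemma \ref{lem:key}, $D_a$ exists, is unique
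and depends continuously on $a$. Its degree is $\alpha=|a|+n$.

Both sides of \eqref{dg} are derivations taking $\rho$ to
$\pi(\partial a\otimes1-1\otimes\partial a)$, so they are equal.

We prove \eqref{skew} and \eqref{jacobi} together. For a path $v$ let
$\iota_v(y\otimes z)=(-1)^{|y||v|}y\otimes v\otimes z$, a bimodule map of degree $|v|$. Write
$D_ab=\sum_v u_v\otimes v$, where $v$ runs over the paths, and put
$$J=(D_a\otimes1)D_b-(-1)^{\alpha\beta}(1\otimes D_b)D_a-\sum_v(-1)^{|u_v||v|}\iota_vD_{u_v}.$$
This is a derivation $R\to R^{\otimes3}$. Indeed, the last sum is one. On a product $cc'$, each of
the first two terms, taken without the minus sign, departs from the Leibniz rule by
$(-1)^{\beta|c|}D_ac\cdot D_bc'$, where $(y\otimes z)\cdot(y'\otimes z')=y\otimes zy'\otimes z'$.
These two errors cancel. Applying \eqref{moment} to the three terms, we get
\begin{align*}
J(\rho)&=\pi\Big(D_ab\otimes1+(-1)^{\alpha\beta}\,1\otimes D_ba
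-\big(D_ab\otimes1-1\otimes(D_ab)^\circ\big)\Big)\\
&=\pi(1\otimes\theta),\qquad\text{where }\ \theta=(D_ab)^\circ+(-1)^{\alpha\beta}D_ba .
\end{align*}
Sort by the middle tensor factor: $J=\sum_v\iota_vJ_v$ with derivations $J_v:R\to R\otimes R$,
and $\theta=\sum_v v\otimes\theta_v$. Then $J_v(\rho)=\pi(1\otimes\theta_v)$. By Lemma
\ref{lem:key} this lies in $K$, so $\theta_v=\nu J_v(\rho)=0$. This proves \eqref{skew}. It also
gives $J_v(\rho)=0$, so $J=0$ by the same lemma.

It remains to note that $J(c)$ is the left-hand side of \eqref{jacobi}. To see this, apply
\eqref{skew} to $D_ca$ in the second term and to $D_cu_v$ in the third, and use
$$\sigma(D_b\otimes1)(w^\circ)=(1\otimes D_b)w,\qquad
\sigma^2(w^\circ\otimes v)=(-1)^{|w||v|}\iota_v(w),\qquad |u_v|+|v|+n=\alpha+\beta.\qedhere$$
\end{proof}

For an arrow $x$ from $L$ to $L'$, the right-hand side of \eqref{moment} is
$[x,e_L\otimes e_{L'}]$. So by \eqref{leading}, the constant terms of the brackets of arrows are,
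up to signs, the entries of the inverse of $(c_{xx'})$.

\section{The Fukaya category of an exact symplectic manifold}\label{sec:fuk}

In this section we first state the facts from Floer theory that we use, and then prove the main
theorem by exhibiting $\rho$.

\subsection{Input from Floer theory}

As usual, $M$ is subject to the convexity conditions under which $\Fuk(M)$ is defined: it is a
Liouville domain or the completion of one. The objects are the closed exact graded spin
Lagrangian submanifolds, and each morphism space has a finite basis of Hamiltonian chords
(\cite{Se}). We take these chords as arrows, with degrees lowered by one as before.

The description of $\Fuk(M)$ in \cite[\S3]{CHSY} includes the following two properties.
\begin{enumerate}
\item[(F1)] Reversal $p\mapsto p^*$ is an involution exchanging the chords of $(L,L')$ with those
of $(L',L)$, and $|p|+|p^*|=d-2$. The chords carry signs $\sgn(p)=\pm1$, written $\sgn(p,p^*)$ in
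\cite{CHSY}, with $\sgn(p^*)=-(-1)^{|p||p^*|}\sgn(p)$.
\item[(F2)] The operations are
$\ov m_r(p_r,\dots,p_1)=\sum_q\sgn(q)\,\#\mathcal M(q^*,p_r,\dots,p_1)\,q$, and the disk counts
satisfy
$$\#\mathcal M(p_r,\dots,p_0)=(-1)^{|p_0|(|p_1|+\dots+|p_r|)}\,\#\mathcal M(p_0,p_r,\dots,p_1).$$
\end{enumerate}
The signs in (F1) are those of the chain level Poincar\'e pairing, so none of them is zero. For
the factor $\sgn(q)$ in (F2), see Remark \ref{rem:conv}.

These properties are not automatic in Seidel's construction. For instance, a Hamiltonian for the
pair $(L,L)$ that equals its own reverse has trivial time-one map. For arbitrary data we use the
following result instead.

\begin{theorem}[Ganatra {\cite[Theorem 2 of the arXiv version]{Ga}}]\label{thm:ganatra}
The category $\Fuk(M)$ has a proper Calabi--Yau structure of dimension $d$. That is, it has a
cyclic cohomology class whose underlying traces $\mathrm{tr}:HF^d(L,L)\to k$ make the pairings
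$$HF^i(L',L)\otimes HF^{d-i}(L,L')\to k,\qquad a\otimes b\mapsto\mathrm{tr}(ab)$$
perfect for all $L,L'$ and $i$.
\end{theorem}

Recall that in characteristic zero cyclic cohomology is computed by the elements of $R$ without
constant term, taken modulo $\ov{[R,R]}$ (\cite[\S1]{Qu}, \cite[\S7]{KS}). Thus the class is
represented by some $f=\pi(f)\in R$ of degree $d-1$ with $\partial f\in\ov{[R,R]}$, and the linear
part of $f$ induces $\mathrm{tr}$.

\subsection{Proof of the main theorem}

\begin{theorem}[Theorem A]\label{thm:main}
Let $R$ be the dual of the bar construction of $\Fuk(M)$.
\begin{enumerate}
\item[\rm(i)] Under {\rm(F1)} and {\rm(F2)}, a DG double Poisson bracket of degree $2-d$ on $R$ is
given by
\begin{equation}\label{formula}
\ldb f,g\rdb(u,v)=\sum_{u=u'u''}\ \sum_{v=v'v''}\ \sum_p(-1)^\varepsilon\,\sgn(p)\,
f(v'p\,u'')\,g(u'p^*v''),
\end{equation}
where $u,v$ are words in the chords, $p$ runs over the chords for which the words on the right are
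composable, and $\varepsilon=(|u'|+|v'|+|p|)|u''|+|u'|(|v'|+|p^*|)$.
\item[\rm(ii)] For arbitrary Floer and perturbation data, $R$ has a DG double Poisson bracket of
degree $2-d$ whose constant term on Floer cohomology is, up to signs, inverse to the pairing
$\mathrm{tr}(ab)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of {\rm(i)}]
By (F1),
$$\rho=-\sum_q\sgn(q)\,q^*q=-\frac12\sum_q\sgn(q)\,[q^*,q]$$
is a moment element of degree $d-2$. As $\rho$ is quadratic,
\begin{align*}
\rho\big(\ov m(p_r,\dots,p_0)\big)
&=\rho\big(p_r,\ov m_r(p_{r-1},\dots,p_0)\big)+(-1)^{|p_0|}\rho\big(\ov m_r(p_r,\dots,p_1),p_0\big)\\
&=-\#\mathcal M(p_r,\dots,p_0)+(-1)^{|p_0|(|p_0^*|+1)}\,\#\mathcal M(p_0,p_r,\dots,p_1).
\end{align*}
When the last count is nonzero, $|p_0^*|=|p_1|+\dots+|p_r|+1$. So $\partial\rho=0$ is exactly the
symmetry in (F2), and Proposition \ref{prop:main} gives a DG double Poisson bracket of degree
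$2-d$.

We now identify it. For a chord $p$ from $L$ to $L'$, consider the derivation which sends $p^*$ to
$\sgn(p)\,e_L\otimes e_{L'}$ and all other chords to $0$. It takes $\rho$ to
$p\otimes e_{L'}-e_L\otimes p$, so it is $D_p$. The Leibniz rule for $D_{p^*}$ and \eqref{skew}
then give
$$\ldb f,p^*\rdb=\sgn(p)\sum_{v',u''}(-1)^{(|v'|+|p|)|u''|}f(v'p\,u'')\;u''\otimes v'.$$
Applying $D_f$ to the letter $p^*$ of a path $u'p^*v''$ multiplies this by $u'$ on the left, by
$v''$ on the right, and by the sign $(-1)^{(|f|+d)|u'|}$. Since
$|f|+d\equiv|v'|+|u''|+|p^*|\pmod 2$, the total sign is $(-1)^\varepsilon$, and we obtain
\eqref{formula}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Take $f$ as after Theorem \ref{thm:ganatra}, and put $\rho=\partial f$. This is a cycle of degree
$d-2$ in $\ov{[R,R]}$ with $\pi(\rho)=\rho$, so it has no constant or linear term. On Floer
cocycles, $\rho(a,b)=\pm f(\ov m_2(a,b))=\pm\mathrm{tr}(ab)$. If $m_1=0$, then $\rho$ is a moment
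element and Proposition \ref{prop:main} finishes the proof.

In general we split off the acyclic part, by the decomposition theorem
(\cite[Theorem 5.4]{Ka}), whose argument we recall. Let $\partial_1$ be the linear part of
$\partial$. Choose arrows of three kinds $h,\xi,\eta$ with $\partial_1h=0$ and
$\partial_1\xi=\eta$, and replace each $\eta$ by $\partial\xi$. Suppose that the terms of length
less than $N$ in every $\partial h$ involve neither $\xi$ nor $\eta$, and let $g_h$ be the sum of
the terms of length $N$ that do involve them. Then $\partial^2h=0$ gives $\partial_1g_h=0$. By the
K\"unneth formula, the paths involving $\xi$ or $\eta$ span an acyclic complex for $\partial_1$,
so $g_h=\partial_1g_h'$. Replacing $h$ by $h-g_h'$ advances the induction. In the limit
$\partial\xi=\eta$ and $\partial R_H\subset R_H$, where $R_H$ is the completed path algebra on the
arrows $h$. It is the dual of the bar construction of a minimal model.

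The DG algebra map $R\to R_H$ which kills $\xi$ and $\eta$ takes $\rho$ to a moment element with
zero differential. So Proposition \ref{prop:main} gives the required bracket on $R_H$. Extend it
to $R$ by the Leibniz rule, making every bracket with $\xi$ or $\eta$ zero; this is the free
product bracket of \cite[Proposition 2.5.1]{VdB}. The errors in \eqref{dg} and \eqref{jacobi} are
derivations in each argument, so they may be tested on arrows. They vanish when all arguments are
of type $h$, and otherwise every term is zero.
\end{proof}

\begin{remark}\label{rem:conv}
Two conventions should be compared with those of \cite{CHSY}.

First, the factor $\sgn(q)$ in (F2), which turns the input $q^*$ into the output $q$, is not
displayed there. This normalization is forced. If \eqref{formula} satisfies \eqref{dg}, then
\eqref{moment} gives $D_p(\partial\rho)=0$ for all $p$. As $D_p$ cuts a path at each occurrence of
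$p^*$, this implies $\partial\rho=0$. So the symmetry in (F2) is necessary as well as sufficient.

Second, \cite[Theorem 17]{CHSY} is written for the reduced bar construction, that is, it records
\eqref{formula} for nonempty $u$ and $v$. The values on empty words must be kept for the Leibniz
rule to hold, since otherwise the brackets of all generators would be zero.
\end{remark}

\begin{remark}
By \cite[Corollary 2.4.6]{VdB}, composing the double bracket with the product makes
$R/\ov{[R,R]}$ a DG Lie algebra. The idempotents are central cycles in it, and dividing by them
leaves the cyclic cochain complex. This recovers the Lie bracket of degree $2-d$ on
$\mathrm{HC}^\bullet(\Fuk(M))$ of \cite[Corollary 19]{CHSY}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCER} Y. Berest, X. Chen, F. Eshmatov and A. Ramadoss, \textit{Noncommutative Poisson
structures, derived representation schemes and Calabi-Yau algebras}, Contemp. Math. \textbf{583}
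(2012), 219--246.

\bibitem{CEEY} X. Chen, A. Eshmatov, F. Eshmatov and S. Yang, \textit{The derived non-commutative
Poisson bracket on Koszul Calabi-Yau algebras}, J. Noncommut. Geom. \textbf{11} (2017), 111--160.

\bibitem{CHSY} X. Chen, H.-L. Her, S. Sun and X. Yang, \textit{A double Poisson algebra structure
on Fukaya categories}, J. Geom. Phys. \textbf{98} (2015), 57--76.

\bibitem{CBEG} W. Crawley-Boevey, P. Etingof and V. Ginzburg, \textit{Noncommutative geometry and
quiver algebras}, Adv. Math. \textbf{209} (2007), 274--336.

\bibitem{Ga} S. Ganatra, \textit{Cyclic homology, $S^1$-equivariant Floer cohomology and
Calabi-Yau structures}, Geom. Topol. \textbf{27} (2023), no. 9; arXiv:1912.13510.

\bibitem{Ka} H. Kajiura, \textit{Noncommutative homotopy algebras associated with open strings},
Rev. Math. Phys. \textbf{19} (2007), 1--99.

\bibitem{Ko} M. Kontsevich, \textit{Formal (non)commutative symplectic geometry}, The Gelfand
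Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem{KS} M. Kontsevich and Y. Soibelman, \textit{Notes on A$_\infty$-algebras,
A$_\infty$-categories and non-commutative geometry}, Lecture Notes in Phys. \textbf{757},
Springer, 2009, 153--219.

\bibitem{MT} G. Massuyeau and V. Turaev, \textit{Fox pairings and generalized Dehn twists},
Ann. Inst. Fourier \textbf{63} (2013), 2403--2456.

\bibitem{Na} F. Naef, \textit{Poisson brackets in Kontsevich's ``Lie World''}, arXiv:1608.08886.

\bibitem{Qu} D. Quillen, \textit{Algebra cochains and cyclic cohomology}, Publ. Math. Inst. Hautes
\'Etudes Sci. \textbf{68} (1989), 139--174.

\bibitem{Se} P. Seidel, \textit{Fukaya categories and Picard-Lefschetz theory}, European
Mathematical Society, Z\"urich, 2008.

\bibitem{VdB} M. Van den Bergh, \textit{Double Poisson algebras}, Trans. Amer. Math. Soc.
\textbf{360} (2008), 5711--5769.

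\bibitem{VdB2} M. Van den Bergh, \textit{Calabi-Yau algebras and superpotentials}, Selecta Math.
(N.S.) \textbf{21} (2015), 555--603.

\end{thebibliography}
\end{document}
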